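\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assn}{Assumption}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\xs}{x^\star}
\newcommand{\fs}{f^\star}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\lmn}{\lambda_{\min}}

\title{A Short Proof of the Phase Transition in Minimax Rates\\ for Covariate Shifts on Approximate Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang, Deb and Mukherjee (2025) identified pointwise minimax rates for $\beta$-H\"older regression when a full-dimensional source sample is pooled with a target sample lying near a manifold. We give a short proof of these rates on both sides of their phase transition. A ridge penalty reduces the risk of local polynomial regression to a single scalar. We bound this scalar by exhibiting one set of weights, which may depend on the unobserved manifold coordinates. The proof needs no eigenvalue bound for the Gram matrix and no concentration inequality, and second moments suffice.

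The original upper bound needs repair. Its estimator can vanish identically, and its rate can be unattainable on a manifold that is only $C^1$ or at the edge of the target support. We prove the rates under corrected hypotheses and show by examples that none of the corrections can be dropped. For the integrated risk, no additional geometric hypothesis is needed.
\end{abstract}

\section{Introduction}

Labeled data for a prediction task are often few, while labeled data for a related task are plentiful. Under \emph{covariate shift}, the two tasks share a regression function $\fs$ and differ in the law of their covariates. The source sample then helps at a point $\xs$ to the extent that it places observations nearby. When the target covariates concentrate on a low-dimensional set, the two laws can be mutually singular, and density ratios cannot measure this help.

Wang, Deb and Mukherjee \cite{WDM} studied this situation for a $\beta$-H\"older function $\fs$ on $\R^D$. There are $n_P$ source observations with a density, and $n_Q$ target observations within distance of order $\rho$ of a $d$-dimensional manifold. Put
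\[
n_{\rm eff}:=n_P^{\frac{2\beta+d}{2\beta+D}}+n_Q,\qquad \kappa:=n_{\rm eff}^{-\frac1{2\beta+d}}.
\]
Their main result gives the order of the minimax squared error at $\xs$ as
\begin{equation}\label{eq:rate}
\mathcal R_n:=\begin{cases}
(n_P+n_Q\rho^{d-D})^{-\frac{2\beta}{2\beta+D}} & \text{if }\rho\ge C_1\kappa\quad\text{(the \emph{wide} regime)},\\[2pt]
n_{\rm eff}^{-\frac{2\beta}{2\beta+d}} & \text{if }\rho\le C_2\kappa\quad\text{(the \emph{narrow} regime)}.
\end{cases}
\end{equation}
Their upper bound takes the classical route, through six auxiliary lemmas. One bounds the least eigenvalue of a population Gram matrix, transfers the bound to the sample by concentration, and controls the exceptional event with fourth moments. Near a manifold, however, this matrix can degenerate, because a polynomial can vanish on the manifold. We take a route on which its invertibility is irrelevant.

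\subsection{Main contributions}

\begin{enumerate}
\item We prove the rate \eqref{eq:rate} for all $\beta>0$ and $1\le d\le D$ (Theorems \ref{thm:up} and \ref{thm:low}). The risk of a ridged local polynomial is controlled by one entry $\Lambda$ of an inverse matrix. By Cauchy--Schwarz, any weights that nearly reproduce polynomials at $\xs$ give an upper bound on $\Lambda$. These weights occur only in the proof, so they may use the unknown densities and the latent coordinates. In those coordinates the target design is a density on a box, and an ordinary higher-order kernel suffices. The complete proofs occupy Appendices \ref{app:up}--\ref{app:lem}.

\item The upper bound of \cite{WDM} is false as printed, so we do not prove it verbatim. We replace their truncation by a ridge penalty. In the narrow regime we ask that the manifold be smooth of order $\beta$ at the point, which is automatic for $\beta\le1$. In the wide regime we keep $\xs$ away from the edge of the noise, which is automatic for a fixed $\xs$ when $\rho\to0$. Proposition \ref{prop:counter} shows that none of these three changes can be omitted.

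\item Two complements concern the original setting. With neither geometric condition, the rate holds for the integrated risk, and hence at most target points (Theorem \ref{thm:int}). The original estimator does attain the rate when the local design is nondegenerate (Proposition \ref{prop:orig}).
\end{enumerate}
We do not treat the adaptive procedure of \cite{WDM}.

\subsection{Related Literature}

The model, the rates and the bandwidths are those of \cite{WDM}. For smoothness at most one, transfer without density ratios was analyzed earlier in \cite{KM,PMW}, and more recently, for absolutely continuous designs, in \cite{Z}. Bickel and Li \cite{BL} argued, by calculations they describe as partly heuristic, that local polynomials adapt to an unknown manifold, even with noise smaller than the bandwidth. Integrated rates on Lipschitz manifolds appear in \cite{KLR}.

Our tools are known. Ridging of local polynomials is studied in \cite{SG}, and regularized local linear regression on manifolds in \cite{ABT}. The duality between ridge regression and optimal linear weights goes back to \cite{Sp}; see \cite[Lemma 1]{HMZ}. The closest precedent for our argument is the comparison of such weights with an oracle Riesz representer in \cite{HW}. The scalar $\Lambda$ is the reciprocal of a regularized Christoffel function \cite{PBV}; Christoffel functions are used for pointwise density estimation in \cite{BK}. The averaging of leverages in Theorem \ref{thm:int} is the device of \cite{FW,MR}. The lower bound is Le Cam's two-point argument \cite{Ts}, as in \cite{WDM}. What we add is the comparison with weights built in the latent coordinates, which makes the degeneracy harmless, together with the counterexamples.

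\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm, $B(x,r)$ for the closed ball, $|B|$ for volume, and $a\vee b=\max(a,b)$. A box is a product of compact intervals of positive length, and cubes are axis-parallel. Put $n=n_P+n_Q$ and $\ell=\lfloor\beta\rfloor$. Constants in $\lesssim$, $\gtrsim$ and $\asymp$ may depend on $d,D,\phi$ and the fixed constants introduced below, but not on $n_P,n_Q,\rho,\xs$ or $\fs$.

\section{Problem Setup and Main Results}

\subsection{Modeling assumptions}

We observe independent pairs $(X_i,Y_i)\in\R^D\times\R$, of which $n_P\ge0$ have law $P$ and $n_Q\ge0$ have law $Q$. The covariate laws are $P_X$ and $Q_X$. Fix $c\ge1$ and $r_0,\sigma,L,\beta>0$.

\begin{assn}[Covariate shift]\label{a:1}
Under both $P$ and $Q$, $\E[Y\mid X]=\fs(X)$.
\end{assn}

\begin{assn}[Design and noise]\label{a:2}
\leavevmode
\begin{enumerate}
\item $P_X$ has a density, with values in $[c^{-1},c]$ on $B(\xs,r_0)$.
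\item Under $Q$, $X=\phi(V)+\rho U$ with $\rho=\rho_n\in[0,1]$. The vectors $V\in[-1,1]^d$ and $U\in[-1,1]^D$ are independent, with densities $q$ and $g$ taking values in $[c^{-1},c]$ on these cubes. The map $\phi:[-1,1]^d\to[-1,1]^D$ is $C^1$, and the eigenvalues of $\nabla\phi^\top\nabla\phi$ lie in $[c^{-1},c]$.
\item Under both laws, $\Var(Y\mid X=x)\le\sigma^2$ for $x\in B(\xs,r_0)$.
\end{enumerate}
\end{assn}

\begin{assn}[Local H\"older class]\label{a:3}
$\fs$ belongs to the class $\Sigma(\beta,L)$ of functions $f$ that are $\ell$ times differentiable on $B(\xs,r_0)$ and satisfy there
\[
|\partial^\alpha f|\le L\quad(|\alpha|\le\ell),\qquad
|\partial^\alpha f(x)-\partial^\alpha f(\xs)|\le L\|x-\xs\|^{\beta-\ell}\quad(|\alpha|=\ell).
\]
\end{assn}

These are the assumptions of \cite{WDM}, without Lipschitz continuity of the densities and with second moments in place of fourth. We include the derivatives of order $\ell$ in the norm. For $\beta\ge1$ this only changes $L$, by the mean value theorem. For $\beta<1$ it records a bound on $|\fs(\xs)|$, on which the constant in \cite{WDM} also depends.

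The point $\xs$ lies in the support of $Q_X$ and may depend on $n$. Write
\[
\xs=\phi(v_0)+\rho u_0,\qquad v_0\in[-1,1]^d,\quad u_0\in[-1,1]^D.
\]
Each of the next two conditions is used in one regime only.
\begin{itemize}
\item[(I)] $\|u_0\|_\infty\le1-\eta$ for a fixed $\eta>0$.
\item[(S)] There is a polynomial map $T:\R^d\to\R^D$ of degree at most $\ell$ such that $\|\phi(v)-T(v)\|\lesssim\|v-v_0\|^\beta$ on $[-1,1]^d$.
\end{itemize}
If $\xs$ is fixed and $\rho_n\to0$, then $\xs$ lies in the compact image of $\phi$, so (I) holds with $u_0=0$. Condition (S) holds whenever $\phi$ is of class $C^\beta$. For $\beta\le1$ it always holds, with $T\equiv\phi(v_0)$. In both conditions $v_0$ may lie on the boundary of the cube.

\subsection{Local polynomial regression estimator}

Let $K$ vanish outside $[-1,1]^D$ and satisfy
\begin{equation}\label{eq:K}
0\le K\le C_K,\qquad K\ge c_K>0\ \text{ on }B(0,1).
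\end{equation}
Fix any $C_1,C_2,C_4>0$. Taking $C_1=C_2$ makes the two regimes cover every $\rho$. As in \cite{WDM}, the bandwidth is
\begin{equation}\label{eq:h}
h:=C_4\mathcal R_n^{1/(2\beta)}.
\end{equation}
The numbers of source and target observations near $\xs$ are measured by
\[
N_P:=n_Ph^D,\qquad N_Q:=n_Qh^D(\rho\vee h)^{d-D},\qquad N:=N_P+N_Q.
\]
Let $z(x):=((x-\xs)^\alpha)_{|\alpha|\le\ell}$, with the constant monomial first, so that $z(\xs)=e_1$. The monomials are not rescaled by $h$. With $z_i:=z(X_i)$ and $K_i:=K((X_i-\xs)/h)$, define $\hat f(\xs)$ as the first coordinate of the minimizer of $\sum_iK_i(Y_i-\theta^\top z_i)^2+\|\theta\|^2$. That is,
\begin{equation}\label{eq:est}
\hat f(\xs)=e_1^\top G^{-1}\sum_iK_iz_iY_i,\qquad G:=I+\sum_iK_iz_iz_i^\top.
\end{equation}

The estimator $\tilde f(\xs)$ of \cite{WDM} has no penalty. Put $\tilde z(x):=(h^{-|\alpha|}(x-\xs)^\alpha/\alpha!)_{|\alpha|\le\ell}$, $\tilde z_i:=\tilde z(X_i)$ and $H:=\sum_iK_i\tilde z_i\tilde z_i^\top$, and fix $p>1$. Then
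\[
\tilde f(\xs):=e_1^\top H^{-1}\sum_iK_i\tilde z_iY_i\quad\text{if }\lmn(H)\ge N^{1-p},\qquad \tilde f(\xs):=0\quad\text{otherwise}.
\]
This is their threshold when the kernel is normalized by $h^{-D}$, as in their proofs.

\subsection{Upper and Lower bounds}

\begin{thm}[Upper bound]\label{thm:up}
Let Assumptions \ref{a:1}--\ref{a:3} and \eqref{eq:K} hold. In the wide regime assume {\rm(I)}, and in the narrow regime assume {\rm(S)} or $d=D$. Then, for all large $n$,
\[
\sup_{\fs\in\Sigma(\beta,L)}\E\big(\hat f(\xs)-\fs(\xs)\big)^2\lesssim\mathcal R_n.
\]
If $N_P\gtrsim N$, neither {\rm(I)} nor {\rm(S)} is needed.
\end{thm}

A lower bound requires some noise. We use Gaussian errors, as does the divergence computation in \cite{WDM}.

\begin{thm}[Lower bound]\label{thm:low}
Let Assumption \ref{a:2} hold, and let $Y\mid X\sim\mathcal N(\fs(X),\sigma^2)$ in both samples. Then, for all large $n$,
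\[
\inf_{\check f}\sup_{\fs\in\Sigma(\beta,L)}\E\big(\check f-\fs(\xs)\big)^2\gtrsim\mathcal R_n,
\]
where the infimum runs over all estimators.
\end{thm}

Averaging over the target point removes both geometric conditions.

\begin{thm}[Integrated risk]\label{thm:int}
Let \eqref{eq:K} hold, and let Assumptions \ref{a:1}--\ref{a:3} hold at every point of the support of $Q_X$, with the same constants. Then, for all large $n$,
\[
\E\|\hat f-\fs\|^2_{L^2(Q_X)}\lesssim\mathcal R_n.
\]
\end{thm}

\begin{rem}[Most points]
By Markov's inequality, for each $\varepsilon>0$ and each large $n$, the pointwise risk in Theorem \ref{thm:int} is $\lesssim\mathcal R_n/\varepsilon$ outside a set of $Q_X$-probability at most $\varepsilon$.
\end{rem}

\begin{prop}[The original estimator]\label{prop:orig}
Under the hypotheses of Theorem \ref{thm:up}, $\tilde f$ obeys the same bound in the wide regime. It also does so in the narrow regime if $\beta<1$, or $d=D$, or $N_P\gtrsim N$.
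\end{prop}

\section{Counterexamples}

Each example below has $n_P=0$, uniform $V$ and $U$, and Gaussian errors, and satisfies the assumptions of \cite{WDM}.

\begin{prop}\label{prop:counter}
\leavevmode
\begin{enumerate}
\item[(a)] {\rm(Truncation.)} Let $d<D$, $\beta\ge1$ and $\rho=0$. There is a linear $\phi$ for which $\tilde f$ is inconsistent.
\item[(b)] {\rm(Smoothness of the manifold.)} Let $d<D$, $1\le\gamma<\beta$ and $\rho=0$. There is a fixed $\phi\in C^\gamma$ such that, for infinitely many $n$, the minimax risk at $\xs=\phi(0)$ is
\[
\gtrsim n^{-\frac{2\gamma}{2\gamma+d}}/\log n\gg\mathcal R_n.
\]
\item[(c)] {\rm(Edge of the support.)} Let $d=1$ and $D=2$, and fix $\rho\in(0,1/2]$. There are a linear $\phi$ and a point of the support of $Q_X$ at which the minimax risk is $\gtrsim n^{-2\beta/(2\beta+3)}\gg\mathcal R_n$.
\end{enumerate}
\end{prop}

Part (a) also contradicts the eigenvalue lemma in Appendix A of \cite{WDM}. Its proof uses that a polynomial has finitely many roots, which fails in several variables. Part (b) concerns every estimator, and shows that the exponent in (S) cannot be lowered.

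\appendix

\section{Proof of Theorem \ref{thm:up}}\label{app:up}

Let $M$ be the number of indices $i$ with $\|X_i-\xs\|_\infty\le h$. We use two lemmas, proved in Appendix \ref{app:lem}. The first describes the design.

\begin{lem}\label{lem:design}
Under Assumption \ref{a:2}, the following hold for all large $n$.
\begin{enumerate}
\item[(i)] $h\lesssim n^{-1/(2\beta+D)}$ and $N\asymp h^{-2\beta}$. Moreover, $\rho\gtrsim h$ in the wide regime and $\rho\lesssim h$ in the narrow regime.
\item[(ii)] $\Var M\le\E M\lesssim N$.
\item[(iii)] In the wide regime under {\rm(I)}, and in the narrow regime if $d=D$, the law $Q_X$ has a density $\gtrsim(\rho\vee h)^{d-D}$ on some cube of side $\asymp h$ contained in $B(\xs,h)$.
\end{enumerate}
\end{lem}

The second supplies a higher-order kernel.

\begin{lem}\label{lem:kernel}
Let a random vector $\xi\in\R^k$ have a density that is at least $\lambda>0$ on a box $B$. Let $t_0$ lie in the $R$-fold dilation of $B$ about its center. For each $J\ge0$ there is a function $w$ of $\xi$, vanishing when $\xi\notin B$, such that
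\[
\E[wF(\xi)]=F(t_0)\ \text{ for all polynomials $F$ of degree}\le J,\qquad \E|w|\le\sqrt A,\qquad \E w^2\le\frac{A}{\lambda|B|}.
\]
The constant $A$ depends only on $k$, $J$ and $R$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:up}]
Take $n$ so large that $\sqrt D\,h\le\min(r_0,1)$. Put $b:=G^{-1}e_1$ and
\begin{equation}\label{eq:Lambda}
\Lambda:=e_1^\top b=b^\top Gb=\|b\|^2+\sum_iK_i(b^\top z_i)^2.
\end{equation}
Since $G\succeq I$, we have $0<\Lambda\le1$.

\medskip\noindent\textbf{Step 1: the risk is controlled by $\Lambda$.}
Let $\theta$ be the vector of Taylor coefficients of $\fs$ at $\xs$. Write $Y_i=\theta^\top z_i+\Delta_i+\epsilon_i$, where $\epsilon_i:=Y_i-\fs(X_i)$. Assumption \ref{a:3} gives $\|\theta\|\lesssim1$, and $|\Delta_i|\lesssim h^\beta$ whenever $K_i\ne0$. Since $b^\top(G-I)\theta=\fs(\xs)-b^\top\theta$, formula \eqref{eq:est} becomes
\[
\hat f(\xs)-\fs(\xs)=\Big[-b^\top\theta+\sum_iK_i(b^\top z_i)\Delta_i\Big]+\sum_iK_i(b^\top z_i)\epsilon_i.
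\]
By Cauchy--Schwarz and \eqref{eq:Lambda}, the square of the bracket is at most $\Lambda(\|\theta\|^2+\sum_iK_i\Delta_i^2)$. Given the covariates, the last sum is centered, with variance at most $\sigma^2C_K\Lambda$. Thus
\begin{equation}\label{eq:cond}
\E\big[(\hat f(\xs)-\fs(\xs))^2\mid X_1,\dots,X_n\big]\lesssim\Lambda(1+h^{2\beta}M).
\end{equation}
Now
\[
h^{2\beta}\Lambda M\le h^{2\beta}\Lambda\,\E M+\Lambda^2+h^{4\beta}(M-\E M)^2.
\]
Take expectations, and use $\Lambda\le1$ and $\Var M\le\E M\lesssim h^{-2\beta}$. This gives
\begin{equation}\label{eq:risk}
\E\big(\hat f(\xs)-\fs(\xs)\big)^2\lesssim\E\Lambda+h^{2\beta}.
\end{equation}
As $h^{2\beta}\asymp\mathcal R_n\asymp1/N$, it remains to prove $\E\Lambda\lesssim h^{2\beta}$.

\medskip\noindent\textbf{Step 2: any weights bound $\Lambda$.}
Let $a_1,\dots,a_n$ be real numbers with $a_i=0$ unless $X_i\in B(\xs,h)$. Then $K_i\ge c_K$ whenever $a_i\ne0$. Apply Cauchy--Schwarz and \eqref{eq:Lambda} to the identity $\Lambda=b^\top(e_1-\sum_ia_iz_i)+\sum_ia_i\,b^\top z_i$, then square and cancel a factor $\Lambda$:
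\begin{equation}\label{eq:compare}
\Lambda\le\Big\|e_1-\sum_ia_iz_i\Big\|^2+c_K^{-1}\sum_ia_i^2.
\end{equation}
Choose one of the two samples, of size $m$. Set $a_i=w_i/m$ on it and $a_i=0$ on the other. Here the $(X_i,w_i)$ are independent copies of a pair $(X,w)$ with $w=0$ unless $X\in B(\xs,h)$. Since $z$ is bounded on that ball, the formula for the variance of a sample mean gives
\begin{equation}\label{eq:oracle}
\E\Lambda\lesssim\big\|e_1-\E[wz(X)]\big\|^2+\frac{\E w^2}{m}.
\end{equation}

\medskip\noindent\textbf{Step 3: choice of $w$.}
Call the design \emph{nondegenerate} if one of the samples, of size $m$, has covariate density $\gtrsim N/(mh^D)$ on a cube of side $\asymp h$ inside $B(\xs,h)$. In that case, apply Lemma \ref{lem:kernel} to this cube with $\xi=X$, $t_0=\xs$ and $J=\ell$. We obtain $\E[wz(X)]=e_1$ and $\E w^2\lesssim m/N$, so \eqref{eq:oracle} gives $\E\Lambda\lesssim1/N$.

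If $N_P\gtrsim N$, the source sample makes the design nondegenerate. If $N_Q\ge N/2$, the target sample does so in the cases of Lemma \ref{lem:design}(iii). This leaves only the narrow regime, with $N_Q\ge N/2$ and condition (S).

In this last case we use the target sample and its latent coordinates. Let $B_1\subset[-1,1]^d$ be a cube of side $\delta h$ containing $v_0$. Let $B_2\subset[-1,1]^D$ be a cube of side $\delta$ containing $u_0$. Since $\phi$ is Lipschitz and $\rho\lesssim h$, a small fixed $\delta$ ensures that
\[
\|X-\xs\|\le\|\phi(V)-\phi(v_0)\|+\rho\|U-u_0\|\le h\qquad\text{when }(V,U)\in B:=B_1\times B_2.
\]
Apply Lemma \ref{lem:kernel} to $B$ with $\xi=(V,U)$, $t_0=(v_0,u_0)$ and $J=\ell^2$. It gives $\E|w|\lesssim1$ and $\E w^2/n_Q\lesssim1/(n_Qh^d)\le1/N_Q$.

The coordinates of $F(v,u):=z(T(v)+\rho u)$ are polynomials of degree at most $\ell^2$, and $F(v_0,u_0)=z(\xs)=e_1$. On $B$, condition (S) gives $\|X-T(V)-\rho U\|\lesssim h^\beta$. As $z$ is Lipschitz on bounded sets,
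\[
\big\|e_1-\E[wz(X)]\big\|=\big\|\E\big[w\,(F(V,U)-z(X))\big]\big\|\lesssim h^\beta.
\]
By \eqref{eq:oracle}, $\E\Lambda\lesssim h^{2\beta}+1/N\lesssim h^{2\beta}$.
\end{proof}

\section{Proof of Theorem \ref{thm:low}}\label{app:low}

We first record the two-point bound. Suppose $f\in\Sigma(\beta,L)$ satisfies $\sum_i\E f(X_i)^2\le\sigma^2$. Let $\mathbb P_0$ and $\mathbb P_f$ be the laws of the data under the regression functions $0$ and $f$. Their Kullback--Leibler divergence is $\sum_i\E f(X_i)^2/(2\sigma^2)\le1/2$. Pinsker's inequality, $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$, then gives $\int\min(d\mathbb P_0,d\mathbb P_f)\ge1/2$. Since $t^2+(t-f(\xs))^2\ge f(\xs)^2/2$ for all real $t$,
\begin{equation}\label{eq:two}
\inf_{\check f}\sup_{\fs\in\Sigma(\beta,L)}\E\big(\check f-\fs(\xs)\big)^2\ge f(\xs)^2/8.
\end{equation}

Let $\chi$ be smooth, with values in $[0,1]$, support in $B(0,1)$, and $\chi(0)=1$. For $0<r\le1$ put $f_r(x):=\delta r^\beta\chi((x-\xs)/r)$. Its derivatives of order at most $\ell$ are $O(\delta)$. For $|\alpha|=\ell$,
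\[
|\partial^\alpha f_r(x)-\partial^\alpha f_r(\xs)|\lesssim\delta r^{\beta-\ell}\min(1,\|x-\xs\|/r)\le\delta\|x-\xs\|^{\beta-\ell}.
\]
So $f_r\in\Sigma(\beta,L)$ for a small fixed $\delta$. By Lemma \ref{lem:design}, $\sum_i\E f_h(X_i)^2\le\delta^2h^{2\beta}\E M\lesssim\delta^2$. After decreasing $\delta$, \eqref{eq:two} gives the lower bound $\delta^2h^{2\beta}/8\asymp\mathcal R_n$. \qed

\section{Proofs of Lemmas from Appendix \ref{app:up}}\label{app:lem}

\begin{proof}[Proof of Lemma \ref{lem:design}]
(i) The first bound follows from $\rho\le1$ and $n_{\rm eff}\ge n^{(2\beta+d)/(2\beta+D)}$. Put $\Psi(t):=n_Pt^{2\beta+D}+n_Qt^{2\beta+d}$ and $s:=n_Q/n_{\rm eff}\in[0,1]$. Then
\[
\Psi(\kappa)=(1-s)^{\frac{2\beta+D}{2\beta+d}}+s\asymp1.
\]
In the narrow regime $h\asymp\kappa\gtrsim\rho$, so $h^{2\beta}N\asymp\Psi(\kappa)\asymp1$. In the wide regime $(\rho/h)^{2\beta+D}\asymp\Psi(\rho)\gtrsim\Psi(\kappa)$. Hence $\rho\gtrsim h$, and $h^{2\beta}N\asymp h^{2\beta+D}(n_P+n_Q\rho^{d-D})\asymp1$.

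(ii) $M$ is a sum of independent indicators, so $\Var M\le\E M$. The source sample contributes $O(N_P)$ to $\E M$.

By uniform continuity of $\nabla\phi$, the cube $[-1,1]^d$ splits into finitely many subcubes on each of which $\|\phi(v)-\phi(v')\|\ge\|v-v'\|/(2\sqrt c)$. Hence $\phi(V)$ falls in any ball of radius $t$ with probability $O(t^d)$. Under $Q$, the event $\|X-\xs\|_\infty\le h$ forces $\|\phi(V)-\xs\|\lesssim\rho\vee h$, which has probability $O((\rho\vee h)^d)$. Given $V$, the event has probability $O((h/(\rho\vee h))^D)$, because $g$ is bounded. So the target sample contributes $O(N_Q)$.

(iii) In the wide regime, the density of $Q_X$ at $x$ is
\[
\rho^{-D}\int g\Big(\frac{x-\phi(v)}{\rho}\Big)q(v)\,dv.
\]
If $\|x-\xs\|\le\eta\rho/2$ and $\|v-v_0\|\le\eta\rho/(2\sqrt c)$, the argument of $g$ is within $\eta$ of $u_0$. By (I) it lies in $[-1,1]^D$. Such $v$ fill a volume $\gtrsim\rho^d$ of $[-1,1]^d$. The density is therefore $\gtrsim\rho^{d-D}$ on $B(\xs,\eta\rho/2)$, and $\rho\gtrsim h$ gives the claim.

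Now let $d=D$ in the narrow regime. Take a cube in $[-1,1]^D$ of side $\delta h$ containing $v_0$, with center $v_1$, and put $s:=\delta h/(4\sqrt c)$. For large $n$ and $y\in B(\phi(v_1),s)$, the map $v\mapsto v+\nabla\phi(v_0)^{-1}(y-\phi(v))$ is a $\frac12$-contraction of $B(v_1,\delta h/2)$ into itself. So $y$ is in the image of $\phi$. By change of variables, $\phi(V)$ has density $\gtrsim1$ on $B(\phi(v_1),s)$. Since $\rho\lesssim h$, the event $\rho\|U-u_0\|\le s/2$ has probability $\gtrsim1$. Hence $X$ has density $\gtrsim1$ on $B(\phi(v_1)+\rho u_0,s/2)$, and this ball lies in $B(\xs,h)$ for a small fixed $\delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
All norms on the polynomials of degree at most $J$ are equivalent. Mapping $B$ affinely onto $[-1,1]^k$ therefore gives $F(t_0)^2\le A|B|^{-1}\int_BF^2$ for all such $F$, with $A=A(k,J,R)$. By Riesz representation, there is a polynomial $\Gamma$ with
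\[
|B|^{-1}\int_B\Gamma F=F(t_0)\ \text{ for all such }F,\qquad |B|^{-1}\int_B\Gamma^2\le A.
\]
Let $\pi$ be the density of $\xi$, and take $w:=\Gamma(\xi)\mathbf 1_B(\xi)/(|B|\pi(\xi))$. Then $\E[wF(\xi)]=F(t_0)$. Also $\E|w|=|B|^{-1}\int_B|\Gamma|\le\sqrt A$ and $\E w^2=|B|^{-2}\int_B\Gamma^2/\pi\le A/(\lambda|B|)$.
\end{proof}

\section{Proofs of the remaining results}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Write $\Lambda(x)$ for $\Lambda$ at the point $x$. Inequality \eqref{eq:risk} holds uniformly in $x$. If $N_P\ge N/2$, Theorem \ref{thm:up} applies at every $x$. It therefore suffices to show $\E\Lambda(X_0)\lesssim1/N_Q$ when $n_Q\ge1$, where $X_0\sim Q_X$ is independent of the data.

Partition $\R^D$ into half-open cubical cells of diameter $h$, and put $s:=\rho\vee h$. The support of $Q_X$ is covered by $O(s^{-d})$ balls of radius $O(s)$. So it meets $O(s^{D-d}h^{-D})=O(n_Q/N_Q)$ cells.

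Label the target covariates $X_1,\dots,X_{n_Q}$. Let $\Pi$ be the orthogonal projection of $\R^{n_Q+1}$ onto the space of vectors $(F(X_i))_{0\le i\le n_Q}$, where $F$ is a polynomial of degree at most $\ell$ on each cell. By exchangeability,
\[
\E\Pi_{00}=\frac{\E\operatorname{rank}\Pi}{n_Q+1}\lesssim\frac1{N_Q}.
\]
We claim that $\Lambda(X_0)\lesssim\Pi_{00}$. If $\Pi_{00}>1/2$, this follows from $\Lambda\le1$. Otherwise set $a_i:=\Pi_{0i}/(1-\Pi_{00})$ for $1\le i\le n_Q$. The matrix $\Pi$ is block diagonal along the cells, so $a_i=0$ unless $\|X_i-X_0\|\le h$. It fixes polynomials, so $\sum_ia_iz_i=e_1$ when $z$ is centered at $X_0$. Finally, $\Pi^2=\Pi$ gives $\sum_ia_i^2=\Pi_{00}/(1-\Pi_{00})\le2\Pi_{00}$. The claim follows from \eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:orig}]
We first show that $\lmn(\E H)\gtrsim N$. If the design is nondegenerate, this follows by rescaling the cube of Step 3 by $1/h$ and using equivalence of norms on polynomials. The only other listed case is the last case of Step 3 with $\beta<1$. There $H=\sum_iK_i$ is a scalar, and $\E H\ge c_Kn_Q\mathbb P((V,U)\in B)\gtrsim N_Q\ge N/2$.

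Each entry of $H$ is a sum of independent bounded variables, with total variance $O(\E M)=O(N)$. Bernstein's inequality states that a sum of independent centered variables bounded by $A$, with total variance $v$, exceeds $t$ in absolute value with probability at most $2\exp(-t^2/(2v+2At/3))$. Applied entrywise, it gives constants $c',c''>0$ such that $\lmn(H)\ge c'N$ outside an event of probability $O(e^{-c''N})$.

When $\tilde f$ is not truncated, it reproduces polynomials exactly. The computation leading to \eqref{eq:cond}, with $H$ in place of $G$, bounds its conditional risk by a constant times $(1+h^{2\beta}M)/\lmn(H)$. When it is truncated, its loss is at most $L^2$. Since $\E(1+h^{2\beta}M)^2\lesssim1$, Cauchy--Schwarz bounds the risk by a constant times $N^{-1}+N^{p-1}e^{-c''N/2}\lesssim\mathcal R_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
(a) Take $\phi(v)=(v,0,\dots,0)$ and $\xs=0$. The monomial $x_D$ vanishes at every observation, so $H$ is singular and $\tilde f(\xs)=0$. The risk at $\fs\equiv L$ is $L^2$ for every $n$.

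(b) Let $\chi$ be a bump on $\R^d$ as in Appendix \ref{app:low}. For positive integers $m_1<m_2<\cdots$, to be chosen, set
\[
r_k:=m_k^{-\frac1{2\gamma+d}},\qquad \psi_k(v):=2^{-k}r_k^\gamma\chi(v/r_k),\qquad \phi(v):=\Big(v,\sum_{k\ge1}\psi_k(v),0,\dots,0\Big).
\]
The $C^\gamma$ norm of $\psi_k$ is $O(2^{-k})$, so $\phi\in C^\gamma$. As $\phi$ is the graph of a $C^1$ function with values in $[0,1]$, it satisfies Assumption \ref{a:2}.

The smooth function $F_k(x):=x_{d+1}-\sum_{j<k}\psi_j(x_1,\dots,x_d)$ depends only on $m_1,\dots,m_{k-1}$. Given these, choose $A_k\ge1$ so that $F_k/A_k\in\Sigma(\beta,L)$ for every position of $\xs$ in $[-1,1]^D$. Then choose $m_k$ with $\log m_k\ge4^kA_k^2$.

Let $\delta:=\min(\sigma,1)$ and $f:=\delta F_k/A_k$. On the manifold,
\[
f(\phi(v))=\frac{\delta}{A_k}\sum_{j\ge k}\psi_j(v).
\]
This vanishes for $\|v\|>r_k$, is at most $\delta r_k^\gamma$, and is at least $\delta2^{-k}r_k^\gamma/A_k$ at $v=0$. For $n=m_k$ we get $\sum_i\E f(X_i)^2\le\delta^2m_kr_k^{2\gamma+d}\le\sigma^2$. By \eqref{eq:two}, the minimax risk is at least $\delta^2r_k^{2\gamma}/(8\log m_k)$, as claimed.

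(c) Take $\phi(v)=(v/2,0)$ and $\xs=(1/2+\rho,0)$. The event $\|X-\xs\|\le r$ forces $V\ge1-2r$, $U_1\ge1-r/\rho$ and $|U_2|\le r/\rho$. Since $\rho$ is fixed, it has probability $O(r^3)$. Apply \eqref{eq:two} to the bump $f_r$ with $r=n^{-1/(2\beta+3)}$ and a small fixed $\delta$. The minimax risk is $\gtrsim n^{-2\beta/(2\beta+3)}$, whereas $\mathcal R_n\asymp n^{-2\beta/(2\beta+2)}$.
\end{proof}

\end{document}
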